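\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{enumitem}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Rext}{\mathbb{R}_{\text{ext}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\RT}{RT}
\DeclareMathOperator{\ERT}{ERT}
\DeclareMathOperator{\lcm}{lcm}

\title{The extremal repetition threshold\\ over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
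\noindent
A $\beta$-free word is \emph{extremal} if inserting any letter anywhere in it creates a factor of exponent at least $\beta$. For every sufficiently large $n$, we prove that arbitrarily long extremal $\beta$-free words exist over $n$ letters if and only if
\[
1+\frac{1}{n-1}<\beta\leq 1+\frac{1}{\lceil n/2\rceil+1},
\]
and that above this range there are no extremal $\beta$-free words of any length. For all but finitely many alphabets, this determines the extremal repetition threshold and confirms two conjectures of Mol, Rampersad, and Shallit.
\end{abstract}

\section{Introduction}

Our terminology for words is that of Lothaire~\cite{Lothaire}, and $\Sigma_n$ is an alphabet of $n$ letters. The \emph{exponent} of a nonempty word is the ratio of its length to its smallest period. As in~\cite{MRS}, the ordered set $\Rext$ contains each real number $b$ together with an immediate successor $b^+$. For $\beta\in\Rext$ with $\beta>1$, a word is \emph{$\beta$-free} if all its nonempty factors have exponent less than $\beta$. Thus the $2$-free words are the square-free words. Dejean's theorem~\cite{Dejean,Pansiot,Carpi,CurrieRampersad,Rao} says that for $n\geq 5$ there are arbitrarily long $\beta$-free words over $\Sigma_n$ if and only if $\beta>\RT(n)$, where $\RT(n)=n/(n-1)$ is the \emph{repetition threshold}.

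An \emph{extension} of a word over $\Sigma_n$ is the result of inserting one letter of $\Sigma_n$ into it, possibly at one of its ends. A $\beta$-free word is \emph{extremal} if none of its extensions is $\beta$-free. Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN} introduced this notion for $\beta=2$ and constructed arbitrarily long extremal square-free ternary words. Hong and Zhang~\cite{HongZhang} showed that there are no extremal square-free words over $17$ or more letters, and Hng and Rathke~\cite{HngRathke} recently lowered $17$ to $5$. Mol, Rampersad, and Shallit~\cite{MRS} constructed arbitrarily long extremal $\beta$-free binary words for $2^+\leq\beta\leq 8/3$, and they posed the general problem.

\begin{problem}[{\cite[Section~5]{MRS}}]\label{MainProblem}
Determine the set $B_n$ of those $\beta\in\Rext$ for which $\Sigma_n$ admits arbitrarily long extremal $\beta$-free words.
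\end{problem}

They conjectured that $\RT(n)^+\in B_n$. They also conjectured that there is some $\alpha_n\in\Rext$ such that no extremal $\beta$-free word over $\Sigma_n$ exists for $\beta\geq\alpha_n$. They raised the question of whether $B_n$ is an interval, and asked for the least $\alpha_n$ and for the \emph{extremal repetition threshold}
\[
\ERT(n)=\sup\{b\in\mathbb{R}\colon\ b^+\in B_n\}.
\]
To our knowledge, no case of Problem~\ref{MainProblem} with $\RT(n)<\beta<2$ has been settled before. We solve the problem completely for large alphabets. Put
\[
\beta_n=1+\frac{1}{\lceil n/2\rceil+1}.
\]

\begin{theorem}\label{main}
There is an integer $n_0$ such that the following hold for all $n\geq n_0$ and all $\beta\in\Rext$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{mainA} If $\beta>\beta_n$, then there is no extremal $\beta$-free word over $\Sigma_n$.
\item\label{mainB} If $\RT(n)^+\leq\beta\leq\beta_n$, then there are arbitrarily long extremal $\beta$-free words over $\Sigma_n$.
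\end{enumerate}
\end{theorem}

Together with Dejean's theorem, this answers all of the questions above.

\begin{corollary}
For $n\geq n_0$, the set $B_n$ is the interval $[\RT(n)^+,\beta_n]$ of $\Rext$. We have $\ERT(n)=\beta_n$, and the least possible value of $\alpha_n$ is $\beta_n^+$.
\end{corollary}

The proofs use no computer. They build on several earlier ideas. Counting blocked insertions one scale at a time is the method of Hong and Zhang~\cite{HongZhang}. By itself, that method locates the critical alphabet size only up to an additive constant; to get the exact value, we restrict the count to the irregular parts of the word. In the construction, the description of a word by rows and adjacent transpositions is a form of Pansiot's encoding~\cite{Pansiot}, closely related to the cylindric representation of Shur and Gorbunova~\cite{ShurGorbunova}. Permutations of order four also play a central role in Carpi's work~\cite{Carpi}. Blocking the end of a word with nested near-repetitions goes back to Bean, Ehrenfeucht, and McNulty~\cite{BEM}.

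Section~\ref{NoSection} contains the proof of Theorem~\ref{main}\ref{mainA}. In Section~\ref{PatchSection} we describe a periodic word and several ways of modifying it locally. In Section~\ref{YesSection} we assemble these modifications to prove Theorem~\ref{main}\ref{mainB}. The last section lists some questions that remain open.

\section{Exponents admitting no extremal words}\label{NoSection}

We first fix notation for the rest of the paper. We write $W[i]$ for the letter of $W$ in position $i$, and $W(i,j]$ for $W[i+1]\cdots W[j]$; other intervals are treated likewise. \emph{Gap} $g$ is the place between positions $g$ and $g+1$. A \emph{repetition} of \emph{excess} $e\geq1$ and \emph{period} $p\geq1$ is a pair of occurrences of a factor of length $e$ at distance $p$. It is \emph{forbidden} if $1+e/p\geq\beta$, so a word is $\beta$-free exactly when it has no forbidden repetition. Let $P(e)$ be the largest period that is forbidden with excess $e$, or $0$ if there is none, and put $K=P(1)$. Then
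\begin{equation}\label{Pbounds}
eK\leq P(e)<e(K+1).
\end{equation}
A \emph{return} is a pair of consecutive occurrences of one letter, and its \emph{length} is their distance. All returns of a $\beta$-free word are longer than $K$. Note that $\beta\leq\beta_n$ if and only if $n\leq 2K-2$. All constants implied by $O(\cdot)$ are absolute.

\begin{proposition}\label{NoProp}
There are absolute constants $C$ and $K_0$ such that $\Sigma_n$ admits no extremal $\beta$-free word if either
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{NoA} $n\geq 2K+C$, or
\item\label{NoB} $n\geq 2K-1$ and $K\geq K_0$.
\end{enumerate}
\end{proposition}

This gives Theorem~\ref{main}\ref{mainA} for $n\geq 2K_0+C$. For the rest of the section, let $W=W[1,N]$ be an extremal $\beta$-free word over $\Sigma_n$. We first dispose of the case $K=0$, that is, $\beta>2$.

Call a repetition \emph{maximal} if its two occurrences cannot both be extended by the same letter to the left, or to the right. We use two known bounds for an arbitrary word of length $N$. The number of maximal repetitions with $e<p\leq\alpha e$ is at most $18\alpha N$~\cite{Gapped}. The exponents of the runs (inclusion-maximal intervals having a given smallest period and exponent at least $2$) add up to less than $3N$~\cite{Runs}. By the theorem of Fine and Wilf, a maximal repetition with $e\geq p$ spans a run, and $p$ is a multiple of the period of that run. So there are at most $54N+3N/2\leq56N$ maximal repetitions with $p\leq 3e$.

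\begin{proof}[Proof of Proposition~\ref{NoProp}\ref{NoA} for $K=0$]
There are at least $(n-2)(N+1)$ pairs $(g,c)$ such that the letter $c$ differs from the letters adjacent to gap $g$. Inserting $c$ in gap $g$ creates a square $(ucv)^2$ containing the new letter in one of the displayed places, with $uv$ nonempty. Say that $|u|\geq|v|$. The two copies of $u$ form a repetition in $W$ of period at most $|ucv|\leq3|u|$. It cannot be extended to the right, because one copy ends at gap $g$ and the other is followed by $c$. Extend it to a maximal repetition. The latter determines $(g,c)$ up to two choices. The case $|u|<|v|$ is symmetric, so $(n-2)(N+1)\leq 4\cdot56N$, and $n<226$.
\end{proof}

From now on, assume that $K\geq1$. The \emph{window} of gap $g$ is the set of positions of $W$ in $(g-K,g+K]$. A pair $(g,c)$, with $0\leq g\leq N$ and $c\in\Sigma_n$, is \emph{open} if $c$ does not occur in the window of $g$. Equivalently, inserting $c$ in gap $g$ creates no forbidden repetition of excess $1$.

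\begin{lemma}\label{Witness}
For every open pair $(g,c)$ there are a position $j$ and an integer $\ell\geq1$ such that $W[j]=c$, $\ \ell K\leq|g-j|\leq6\ell K$, and
\[
W(g-\ell,g]=W[j-\ell,j)\qquad\text{or}\qquad W(g,g+\ell]=W(j,j+\ell].
\]
\end{lemma}

\begin{proof}
The extension has a forbidden repetition, of excess $e$ and period $p$. Since $P(p)\geq p$, we may assume that $e\leq p$. The new letter belongs to one of the two occurrences, as otherwise deleting it would leave a forbidden repetition in $W$. So the repeated factor is $ucv$, and the copy of the new letter is at a position $j$ of $W$ with $|g-j|\leq p$. Since the pair is open, we have $e\geq2$. With $\ell=\max\{|u|,|v|\}$, one of the two equations holds, and $p<e(K+1)\leq6\ell K$. That equation describes a repetition in $W$ of excess $\ell$ and period $|g+1-j|$ or $|g-j|$. This period exceeds $\ell K$ by~\eqref{Pbounds}.
\end{proof}

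In particular, every letter occurs in $W$. For each open pair, fix such a \emph{witness} $(j,\ell)$. It is a \emph{left} witness if the first equation holds, and a \emph{right} witness otherwise. The \emph{scale} of the pair is the integer $t$ with $2^t\leq\ell<2^{t+1}$.

\begin{lemma}\label{Sparse}
For every $t\geq0$, the following hold.
\begin{enumerate}
\item Only $O(1)$ open pairs of scale $t$ have $g$ in a given interval of length $2^t$.
\item Only $O(1)$ open pairs of scale $t$ have a witness with a given position $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, we consider only left witnesses. By~\eqref{Pbounds}, a factor of length $\lambda$ occurs $O(1)$ times in any interval of length $O(\lambda K)$. For (ii), the factor $W[j-2^t,j)$ also ends at $g$, and $|g-j|\leq12K2^t$. So there are $O(1)$ choices for $g$, while $c=W[j]$.

For (i), put $\lambda=\lceil2^t/2\rceil$. It suffices to count the pairs with $a\leq g<a+\lambda$ for a given $a$. The factor $W(a-\lambda,a]$ lies inside $W(g-\ell,g]$, so it occurs again when shifted by $q=j-1-g$. This leaves $O(1)$ choices for $q$. The equality $W[i]=W[i+q]$ holds for $a<i\leq g$. For $i=g+1$, either it fails or $i>N$, because $W[g+1+q]=c$ and the pair is open. Thus $q$ determines $g$, and hence $j$ and $c$.
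\end{proof}

\begin{proof}[Proof of Proposition~\ref{NoProp}\ref{NoA} for $K\geq1$]
There are at least $(n-2K)(N+1)$ open pairs. Only scales with $2^t\leq N$ occur, and by Lemma~\ref{Sparse}(i) there are $O(N/2^t)$ open pairs of scale $t$. Hence $n-2K=O(1)$.
\end{proof}

We turn to part~\ref{NoB}. Assume that $K$ is large and $n\geq2K-1$, and put $T=K^{1/2}$ and $L=K^{1/4}$.

\begin{definition}
A \emph{defect} is one of the following objects. Each has one or two \emph{endpoints}, and an associated interval $I$ of gaps.
\begin{itemize}
\item A \emph{short} defect is a return $i<i'$ of length $D<2K-T$. Here $I$ is the set of the $2K-D$ gaps whose window contains both endpoints $i$ and $i'$.
\item A \emph{long} defect is a return $i<i'$ of length $D>2K+T$. Here $I$ is the set of the $D-2K$ gaps between the endpoints $i$ and $i'$ whose window contains neither.
\item A \emph{final} defect is the last occurrence $i$ of a letter, provided that at least $3K/2$ letters follow it. Its endpoint is $i$, and $I=[i+K,N]$. An \emph{initial} defect is defined symmetrically.
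\end{itemize}
\end{definition}

Let $G$ be the union of the intervals $I$ of all defects, and let $S$ be the sum of their sizes. Each has more than $T$ elements, so there are at most $S/T$ defects. The last occurrences of the $n$ letters are in distinct positions, so there is a final defect, and $S>0$. Let $\Omega$ be the number of open pairs $(g,c)$ with $g\in G$. We bound $\Omega$ from both sides.

\begin{lemma}\label{Demand}
We have $\Omega\geq S/9$.
\end{lemma}

\begin{proof}
Write $S=S_1+S_2$, where $S_1$ is the contribution of the short defects. Any other defect, of the letter $c$ say, gives an open pair $(g,c)$ for every $g\in I$. These pairs are distinct, so $S_2\leq\Omega$.

Let $o_g$ be the number of open pairs at gap $g$, and let $r_g$ be the number of returns inside the window of $g$. The window contains at most $2K-r_g$ different letters, so $o_g\geq r_g-1$.

Suppose that the interval of a short defect contains three consecutive gaps $g,g+1,g+2$ with no open pairs. Then each of their windows has $2K$ positions, and the defect is the only return inside it. The letter $W[g-K+1]$ therefore occurs only once in the window of $g$. It must occur in the window of $g+1$, so it equals $W[g+K+1]$. In the same way, $W[g-K+2]=W[g+K+2]$. This is a repetition of excess $2$ and period $2K$, which is forbidden.

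Hence $o_g\geq1$ for at least a quarter of the gaps in the interval of each short defect. At such a gap we have $r_g\leq2o_g$. Summing over the short defects gives $S_1/4\leq2\Omega$.
\end{proof}

\begin{lemma}\label{Supply}
We have $\Omega=O(SK^{-1/4}\log K)$.
\end{lemma}

\begin{proof}
We divide the open pairs $(g,c)$ with $g\in G$ according to the length $\ell$ in their witness $(j,\ell)$.

\textbf{Case I:} $\ell\leq L$. Let $x=W[g]$ for a left witness, and $x=W[g+1]$ for a right witness. Then $x$ also occurs next to position $j$. We claim that some defect of $x$ or of $c$ has an endpoint within distance $7LK$ of both $g$ and $j$.

Suppose not, and assume by symmetry that $j<g$. The two occurrences of $x$ are joined by $m\leq7L$ returns, none of which is a defect. So $|g-j-2Km|\leq mT+1$. Since $K$ is large, we have $2mT+1<K/2$. Let $j=j_0<j_1<\cdots$ be the successive occurrences of $c$. If $i<m$ and $|j_i-j-2Ki|\leq iT$, then
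\[
j\leq j_i\leq g-2K+2mT+1<g-3K/2.
\]
As $j_i$ is not an endpoint of a defect, $j_{i+1}$ exists and $|j_{i+1}-j_i-2K|\leq T$. By induction, $j_m$ exists and $|j_m-g|\leq2mT+1<K$. This is impossible for an open pair, and the claim follows.

A letter has $O(L)$ occurrences within distance $7LK+1$ of a given endpoint. So each defect accounts for $O(L)$ values of $g$, in the role of $x$, and $O(L)$ values of $j$, in the role of $c$. There are $O(\log K)$ scales in this case. By Lemma~\ref{Sparse}, it contributes $O((S/T)L\log K)$ pairs.

\textbf{Case II:} $L<\ell<4K$. The set $G$ can be covered by $S/2^t+S/T$ intervals of length $2^t$. By Lemma~\ref{Sparse}(i), this case contributes $O(S/L+(S/T)\log K)$ pairs.

\textbf{Case III:} $\ell\geq4K$. By symmetry, we count only pairs with a left witness. Let $i$ be the last occurrence of $c$ in $W[1,g]$ and let $a=g+1-i$, with $a=\infty$ if there is no such occurrence.

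Suppose first that $|a-2K|\leq T$. Since $c$ does not occur in the window of $g$, the position $i$ is the left endpoint of a long defect or the endpoint of a final defect, with $|I|\geq K/2$. There are at most $2S/K$ such defects, and $i$ and $a$ determine $(g,c)$. So there are $O(ST/K)$ such pairs.

For all other pairs, $j$ is an endpoint of a defect. Indeed, if $a\leq\ell$, then $j$ ends a return of length $a$. If $a>\ell$, then $j$ is preceded by at least $4K$ letters different from $c$. So both $g$ and $j$ belong to the set $Z$ of integers consisting of $G$ and all endpoints of defects. This set has at most $3S$ elements, and is a union of at most $3S/T$ intervals.

We count the pairs with $j>g$; those with $j<g$ are counted in the same way, with the direction reversed. For $z\in Z$ other than the largest element, let $d(z)$ be the distance to the next element of $Z$, and put
\[
\mu_t(z)=\begin{cases}\min\{d(z)/2^t,1\},&\text{if $d(z)\leq12K2^t$;}\\0,&\text{otherwise.}\end{cases}
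\]
For a pair of scale $t$ we have $2^t\leq j-g\leq12K2^t$. So the elements $z\in Z\cap[g,g+2^t)$ all satisfy $d(z)\leq12K2^t$, and their values $d(z)$ add up to at least $2^t$. Hence their values $\mu_t(z)$ add up to at least $1$. By Lemma~\ref{Sparse}(i), each $z$ is used in this way by $O(1)$ pairs of scale $t$. The number of pairs is therefore $O(\sum_z\sum_t\mu_t(z))$, where $2^t>2K$. The inner sum is at most $1/K$ if $d(z)=1$. It is $O(\log K)$ for each of the at most $3S/T$ other elements $z$. This gives $O(S/K+(S/T)\log K)$ pairs.
\end{proof}

Lemmas~\ref{Demand} and~\ref{Supply} contradict each other when $K$ is large. This proves Proposition~\ref{NoProp}\ref{NoB}, and with it Theorem~\ref{main}\ref{mainA}.

\begin{remark}
In an $\RT(n)^+$-free word with $n\geq5$, any $n+1$ consecutive letters include all of $\Sigma_n$, since otherwise they would have period $n-1$. So for $n=2K-1$, every insertion into a bi-infinite $\RT(n)^+$-free word creates a forbidden repetition. It is only the ends of a finite word that rule out this case.
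\end{remark}

\section{A periodic word and its patches}\label{PatchSection}

In this section and the next, $n$ is large and $\RT(n)^+\leq\beta\leq\beta_n$. Thus
\[
n/2+1\leq K\leq n-2.
\]
By~\eqref{Pbounds}, every forbidden repetition satisfies $p<e(n-1)$, and every repetition with $e\geq2$ and $p\leq n+2$ is forbidden.

Choose $r\in\{11,12\}$ so that $n+r$ is odd. Write $n=w_1+\cdots+w_r$, where $r-1$ of the terms are distinct primes in $[n/4000,n/2000]$. The remaining term $w$ is at least $0.99n$. Put
\[
Q=2n\lcm(w_1,\ldots,w_r),\qquad\text{so that}\qquad Q\geq n^{10}.
\]

We define a bi-infinite word $\bb=\cdots R_{-1}R_0R_1\cdots$, in which each \emph{row} $R_t$ contains every letter once. Each row is cut into consecutive segments of widths $w_1,\ldots,w_r$, called \emph{belts}. The belt of width $w$ is \emph{wide}, and the others are \emph{narrow}. The \emph{columns} of belt $j$ are numbered from $1$ to $w_j$. To pass from $R_t$ to $R_{t+1}$, we exchange the letters in columns $i$ and $i+1$ of belt $j$ whenever $1\leq i<w_j$ and $i\equiv t+\varphi_j\pmod2$. Here $\varphi_1,\ldots,\varphi_r$ are fixed integers. We call $\bb$ a \emph{belt word} if no factor of length $2$ is repeated at distance $n$.

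Belt words exist. A repetition of this kind needs two adjacent letters that both stay in place. Only the first and last letters of belt $j$ can stay, and they do so when $t+\varphi_j$ and $t+\varphi_j+w_j$, respectively, are even. Taking $\varphi_{j+1}=\varphi_j+w_j+1$ deals with adjacent belts in the same row. Since $n+r$ is odd, it also deals with belt $r$ of row $t$ and belt $1$ of row $t+1$. The reversal of a belt word is again a belt word, with the widths in the opposite order. We fix a belt word $\bb$.

The letter in column $i$ of belt $j$ in row $t$ is \emph{right-moving} if $i\equiv t+\varphi_j\pmod 2$, and \emph{left-moving} otherwise. It moves one column per row in its direction. At the end of its belt, it stays in place once and turns around. Its \emph{phase} is $i-\frac12$ if it is right-moving and $\frac12-i$ if it is left-moving, taken modulo $2w_j$. Every phase increases by $1$ from each row to the next. So belt $j$ repeats every $2w_j$ rows, and $\bb$ has period $Q$. All returns of $\bb$ have length $n-1$, $n$, or $n+1$.

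\begin{lemma}\label{Belt}
The following hold in $\bb$.
\begin{enumerate}
\item Two occurrences of a factor of length $2$ are more than $200n$ apart.
\item If a factor of length $3$ occurs inside belt $j$ in rows $t$ and $t'$, then $2w_j$ divides $t-t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
When two letters of belt $j$ are about to be exchanged, their phases add up to $-1$. The sum increases by $2$ per row, so exchanges of the same two letters are a multiple of $w_j$ rows apart.

Two adjacent letters in one belt have just been exchanged or are about to be. Two occurrences of $xy$ in belt $j$ cannot belong to the same exchange, which reverses the order. So they are at least $w_j-1$ rows apart. If instead $x$ and $y$ are in different belts, then $x$ is in the last column of its belt $j$. This happens in two consecutive rows out of every $2w_j$. Consecutive rows are excluded by the definition of a belt word, and (i) follows.

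For (ii), let the factor be $xyz$. The phase of $z$ minus the phase of $x$ is $2$ if $x$ is right-moving, and $-2$ otherwise. This difference never changes, so $x$ has the same direction in both rows. Hence the same pair, $xy$ or $yz$, is about to be exchanged in both rows, and $w_j$ divides $t-t'$. An odd multiple of $w_j$ would reverse the direction of $x$.
\end{proof}

The next lemma shows that long repetitions are not much affected by moving a few letters.

\begin{lemma}\label{Robust}
Let $\Gamma$ be a set of at most four letters. Let $\xx$ be a bi-infinite word whose returns are all longer than $K$, and suppose that deleting the letters of $\Gamma$ from $\xx$ and from $\bb$ gives the same word. Then $\xx$ has no forbidden repetition with $e\geq100$ and $p<Q/2$. Moreover, the period of every repetition in $\bb$ with $e\geq2n$ is a multiple of $Q$.
\end{lemma}

\begin{proof}
Take a repetition in $\xx$ with $e\geq100$. Let $f$ be obtained from the first $\min\{e,2n\}$ letters of the repeated factor by deleting those in $\Gamma$. At most $16$ letters are deleted. Locate the two occurrences of $f$ in $\bb$. Along $f$, a new row begins exactly when a letter of belt $r$ is followed by a letter of belt $1$. So corresponding letters of the two occurrences are a constant number $\tau\geq1$ of rows apart, and $p\geq(\tau-1)(n-4)$.

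Cut $f$ into maximal pieces whose letters belong to one belt, and call a piece \emph{long} if it has at least $19$ letters. All pieces other than the first and last are long, and there is at least one long piece. In each of its two occurrences in $\bb$, a piece is interrupted by letters of $\Gamma$ in at most four places. So a long piece has three consecutive letters that are uninterrupted in both occurrences. By Lemma~\ref{Belt}(ii), $2w_j$ divides $\tau$ whenever belt $j$ has a long piece.

If $e\geq3n/2$, then every belt has a long piece. So $Q/n$ divides $\tau$, and $p\geq Q/2$. If also $\xx=\bb$, then the rows involved are identical, and $p=\tau n$ is a multiple of $Q$.

If $e<3n/2$, then $\tau\geq1.3e$. Indeed, if the wide belt has a long piece, then $\tau\geq1.98n$. If two narrow belts do, then $\tau\geq(n/4000)^2$. Otherwise there is just one long piece, in a narrow belt $j$, and then $e\leq w_j+52$ while $\tau\geq2w_j$. Therefore $p\geq(1.3e-1)(n-4)>en$, and the repetition is not forbidden.
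\end{proof}

\begin{definition}
A \emph{patch} is a bi-infinite word $\xx$ over $\Sigma_n$ such that
\begin{enumerate}
\item $\xx$ agrees with $\bb$ outside an interval of at most $7n^2$ positions;
\item all returns of $\xx$ have length at most $2K$; and
\item $\xx$ has no forbidden repetition of period less than $Q/2$.
\end{enumerate}
The \emph{support} of $\xx$ is the smallest interval outside which it agrees with $\bb$.
\end{definition}

By Lemmas~\ref{Belt} and~\ref{Robust}, the word $\bb$ is itself a patch. The translate of a patch by a multiple of $Q$ is a patch. Call a position \emph{deep} if it lies in the wide belt, at least $n/20$ columns from both ends of that belt.

\begin{lemma}\label{Switch}
Let $\gamma$ be a deep position that holds a left-moving letter of $\bb$. Then there is a patch whose support ends at $\gamma$. There is also a patch $\xx$ whose support begins at $\gamma$, with $\xx[\gamma]=\bb[\gamma+1]$.
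\end{lemma}

\begin{proof}
Renumber the rows, and the columns of the wide belt, so that column $1$ of row $0$ holds a right-moving letter far from the ends of the belt. Name each letter of this belt by its column in row $0$. Near this place, an odd letter $i$ is in column $i+t$ of row $t$, and an even letter $j$ is in column $j-t$. Let $\sigma$ be the $4$-cycle on $\Gamma=\{1,2,3,4\}$ given by
\[
\sigma(1)=3,\qquad\sigma(2)=1,\qquad\sigma(3)=4,\qquad\sigma(4)=2.
\]
Define $\xx$ by replacing $R_t$ with $\sigma^h(R_t)$ for $2w(h-1)<t\leq2wh$ and $h=1,2,3$.

In columns $1$ to $4$, row $0$ of $\xx$ reads $1234$, and row $1$ reads $1324$ instead of $2143$. Call this step a \emph{switch}. The wide belt repeats every $2w$ rows and $\sigma^4$ is the identity. So up to relabelling, the same switch takes place after rows $2w$, $4w$, and $6w$. In particular, all returns of $\xx$ have length $n-1$, $n$, or $n+1$. The support begins in column $1$ of row $1$ and ends in column $4$ of row $6w$. Both positions hold left-moving letters of $\bb$, and we can arrange that either one is $\gamma$. In the first position, $\xx$ has the letter $1$, which is the next letter of $\bb$.

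By Lemma~\ref{Robust}, it remains to exclude a forbidden repetition with $2\leq e<100$, and hence $p<100n$. Let $u$ be any factor of length $2$ of the repeated word. By Lemma~\ref{Belt}(i), the word $u$ contains a letter of $\Gamma$, and there is a switch in the rows spanned by its two occurrences. After relabelling, we may assume that it is the first switch. The letters of $\Gamma$ are far from the ends of the belt in these rows. So $u$ occurs inside a row $t\leq0$ and inside a row $t\geq1$.

For odd $i$ and even $j$, the factor $ij$ occurs in $\bb$ in row $(j-i-1)/2$, and $ji$ occurs in row $(j-i+1)/2$. The first occurrence therefore shows that $u$ consists of an odd and an even letter, and that the even one exceeds the odd one by at most $1$. The second shows that the letters of $u$ are $\sigma(i)$ and $\sigma(j)$, for some odd $i$ and even $j>i$.

Now $\sigma$ changes the parity of $2$ and $3$ only, and $(i,j)\neq(3,2)$. So $i\neq3$ and $j\neq2$, and thus $i=1$ or $j=4$. If just one of these holds, then $\sigma(j)-\sigma(i)\geq3$. Hence both hold. Either $u=32$, in rows $-1$ and $1$, or $u=23$, in rows $0$ and $2$. In both cases $p=2n$. The repeated word cannot have length $3$ or more, since it would contain $232$ or $323$. So $e=2$ and $p=2n$, which is not forbidden.
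\end{proof}

The main lemma of this section says that an insertion near a suitable end either fails at once or can be continued to a patch.

\begin{lemma}\label{Ends}
Let $E$ be a position in the wide belt whose column is within $3$ of $n/4$. Let $\yy$ be obtained from $\bb(-\infty,E]$ by inserting a letter $c$ in a gap $g$ with $E-K<g\leq E$. Then either the last $3n$ letters of $\yy$ contain a forbidden repetition, or $\yy=\xx(-\infty,E+1]$ for some patch $\xx$ with support in $[E-n,E+7n^2]$.
\end{lemma}

\begin{proof}
If $c$ occurs in $\bb(g-K,E]$, then there is a forbidden repetition of excess $1$. Otherwise, $\bb$ has a return of $c$ from a position $\gamma'\leq g-K$ to a position $\gamma>E$. Put $a=g+1-\gamma'$ and $s=\gamma-g-1$. Then $a>K$ and $a+s\leq n+1$, so $s\leq n/2-1$. Thus $\gamma$ is a deep position in the same row as $E$. We have $a+s=n+\varepsilon$, where $\varepsilon=1$ if $c$ is right-moving at $\gamma$, and $\varepsilon=-1$ otherwise.

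\textbf{Case I:} $s=0$. Then $g=E$, and we take $\xx=\bb$.

\textbf{Case II:} $\varepsilon=1$ and $s\in\{1,2\}$. Write $\bb(\gamma-4,\gamma]=yxzc$. The same columns of the previous row read $xycz$. If $s=2$, then $\yy$ repeats $yc$ at distance $n-1$. If $s=1$ and $g<E$, then $\yy$ repeats $cz$ at distance $n$. Both repetitions are forbidden. If $s=1$ and $g=E$, then we apply Lemma~\ref{Switch} to position $E+1$, which holds the left-moving letter $z$.

\textbf{Case III:} Neither of the above. Then $a\leq n-2$, so $K\leq n-3$. Let $\bb'$ be obtained by deleting $c$ from $\bb$, and put $m=n-1$. Consecutive rows of $\bb'$ differ by disjoint exchanges of adjacent letters, so its returns have length $m-1$, $m$, or $m+1$. Let $\eta_t$ be the gap of $\bb'$ from which the $c$ in row $t$ was deleted, where row $0$ is the row of $\gamma$. As long as $c$ keeps moving in direction $\varepsilon$, we have $\eta_{t+1}=\eta_t+m+\varepsilon$.

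We construct $\xx$ by inserting $c$ into a different sequence of gaps of $\bb'$. Call a step from gap $h$ to gap $h'$ \emph{safe} if
\[
K\leq h'-h\leq n+1,\qquad\bb'[h]\neq\bb'[h'],\qquad\text{and}\qquad\bb'[h+1]\neq\bb'[h'+1].
\]
The steps from $\eta_t$ to $\eta_{t+1}$ are safe by Lemma~\ref{Belt}(i). All steps of length $m\pm2$ are safe, and so is the step from $\eta_{-1}$ to $\eta_0-s$, whose length $a-1$ is at most $m-2$. This is because none of these lengths is the distance between two equal letters of $\bb'$.

For an integer $D\geq1$, let $T(D)$ be the least integer $T\geq D/3$ with $3T\equiv D\pmod4$. Then $T\leq D/3+4$. Also $|D-T|\leq2T$ and $D-T\equiv2T\pmod4$. So each of the two distances $Tm\pm(D-T)$ can be covered by $T$ steps of length $m\pm2$.

Follow the gaps $\eta_t$ up to $\eta_{-1}$, and then step to $\eta_0-s$, which corresponds to gap $g$ of $\bb$. Continue with steps of length $m\pm2$ as follows.
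\begin{itemize}
\item If $\varepsilon=-1$, take $T=T(s)$ steps to $\eta_T$. The distance is $Tm+s-T$.
\item If $\varepsilon=1$, take $T=T(n-s)$ steps to $\eta_{T-1}$. The distance is $Tm+T-(n-s)$. This creates one extra occurrence of $c$, which we cancel later. Follow the gaps $\eta_t$ until the next row $t$ in which $c$ is left-moving in column $\lfloor n/2\rfloor$. Then take $T'=T(n-2)$ steps from $\eta_t$ to $\eta_{t+T'+1}$. The distance is $T'm+(n-2)-T'$.
\end{itemize}
From there on, follow the gaps $\eta_t$ again. Call the one or two departures from the sequence $(\eta_t)$ \emph{excursions}.

The stated distances are correct provided that $c$ does not turn around in $\bb$ during an excursion. For $\varepsilon=-1$, its column stays above $n/4-s/3-O(1)\geq n/12-O(1)$. For $\varepsilon=1$, its column stays below
\[
n/4+s+(n-s)/3+O(1)\leq11n/12+O(1)
\]
during the first excursion, and above $n/6-O(1)$ during the second. So $c$ is deep in $\bb$ during each excursion, and for $200$ rows before and after it.

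The resulting word $\xx$ agrees with $\bb$ outside $[E-n,E+3n^2]$, and $\xx(-\infty,E+1]=\yy$. Since every step is safe, the returns of $c$ have lengths in $(K,n+2]$. A return of another letter has length between $n-2$ and $n$ in $\bb'$. It gains at most two copies of $c$, because $2K>n$. So all returns of $\xx$ have lengths in $(K,2K]$.

By Lemma~\ref{Robust}, it remains to exclude a forbidden repetition with $2\leq e<100$. Suppose first that $e=2$ and the repeated factor contains $c$. Since $p\leq2K+1$, the two copies of $c$ are consecutive, and this contradicts safety. In every other case, deleting $c$ from the repeated factor leaves at least two letters. So some factor $xy$ occurs twice in $\bb'$, at distance less than $100n$.

If the span of the repetition meets no excursion, then it is a factor of $\bb$, contrary to Lemma~\ref{Belt}(i). Otherwise, $c$ is deep in all the rows of $\bb$ concerned. Each of the two occurrences of $xy$ comes from a factor $xy$ or $xcy$ of $\bb$. By Lemma~\ref{Belt}(i), there is one of each kind. But in the factor $xcy$, the letters $x$ and $y$ move in the same direction, far from the ends of the belt. They remain two columns apart in all the rows concerned, so $xy$ does not occur there. This contradiction shows that $\xx$ is a patch.
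\end{proof}

\section{\texorpdfstring{Arbitrarily long extremal \boldmath{$\beta$}-free words}{Arbitrarily long extremal beta-free words}}\label{YesSection}

We now prove Theorem~\ref{main}\ref{mainB}. If all returns have length at most $2K$, then insertions far from the ends are blocked automatically. Each insertion near an end that is not already blocked will complete a long repetition planted for that purpose. Its excess has to be exactly right, so we begin by choosing suitable periods.

Let $\ell(p)$ be the largest $\ell$ with $P(\ell)<p$. Write $\beta$ as $1+1/k$ or $(1+1/k)^+$, where $k\geq K$ is real. Then $\ell(p)$ is $\lceil p/k\rceil-1$ or $\lfloor p/k\rfloor$, respectively. By Dirichlet's approximation theorem, infinitely many pairs $(j,t)$ of positive integers satisfy $|j/k-t|<1/Q$. For each of them we have $j\geq2t$ and $\ell(jQ)\in\{tQ-1,tQ\}$. So we can fix $\delta\in\{0,1\}$ and an infinite set $\mathcal{D}$ of these pairs such that
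\begin{equation}\label{Tuning}
\ell(jQ)=tQ-\delta\qquad\text{for all }(j,t)\in\mathcal{D}.
\end{equation}

Choose a position $E$ as in Lemma~\ref{Ends} such that $|E|\leq2n$ and the letter in position $E+\delta$ is left-moving. By Lemma~\ref{Switch}, there is a patch $\xx_0$ whose support ends at $E+\delta$. Let $\yy_1,\ldots,\yy_q$ be the distinct words $\yy$ in Lemma~\ref{Ends} that have no forbidden repetition in their last $3n$ letters. Let $\xx_1,\ldots,\xx_q$ be the corresponding patches. We have $q\leq n^2$.

Making the same choices for the reversal of $\bb$ gives a position $E'$ with $|E'|\leq2n$, and a mirror-image family of patches for the left end. All these patches have support in $[-8n^2,8n^2]$.

To \emph{install} a patch means to make the changes to $\bb$ that it prescribes. Call position $vQ$ \emph{junction} $v$, and call the interval $((v-1)Q,vQ]$ \emph{block} $v$. To install one of the patches above \emph{at junction} $v$ means to install its translate by $vQ$. The \emph{slots} of block $v$ are the intervals
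\[
(v-1)Q+(hn^6,(h+1)n^6],\qquad1\leq h\leq Q/n^6-2.
\]
A \emph{name} is an integer $a$ with $1\leq a\leq n^4$. To give a block the name $a$, we install in each of its slots a patch from Lemma~\ref{Switch} whose support begins in the $a$th complete row of the slot. We choose these patches once for block $1$, and translate them to the other blocks. Thus two blocks with the same name agree on all their slots, and two blocks with different names differ in every slot.

Suppose that blocks $1,\ldots,M$ are given names $a_1,\ldots,a_M$, and that each of the junctions $1,\ldots,M-1$ either carries one patch or is left \emph{bare}. Let $W$ be the factor of the resulting word in positions $[E',MQ+E]$. Call a repetition in a word of names \emph{tight} if its period is less than $2n$ times its excess.

\begin{lemma}\label{Lift}
Every factor of $W$ of length $2K$ contains all the letters. Every forbidden repetition in $W$ has period $jQ$ for some integer $j$. Its second occurrence contains a slot from each of $s\geq1$ consecutive blocks, whose names form the second occurrence of a tight repetition of period $j$ in $a_1\cdots a_M$.
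\end{lemma}

\begin{proof}
The supports of the installed patches are more than $n^5$ apart. So every factor of $W$ of length at most $n^5$ is a factor of a patch. This proves the first statement. It also shows that a forbidden repetition satisfies $p+e>n^5$. Since $p<en$, we get $e>n^3$.

In each of the two occurrences, the first $n^3$ letters meet at most one support. So some $2n$ consecutive letters of the repeated factor avoid all supports in both occurrences. By Lemma~\ref{Robust}, we have $p=jQ$ for some $j\geq1$.

Let $s$ be the number of blocks that meet the second occurrence in at least $4n^6$ positions. These blocks are consecutive, and the second occurrence contains a slot of each. So each has the same name as the block $j$ places earlier. Finally,
\[
jQ/n<e\leq sQ+8n^6.
\]
Since $Q\geq n^{10}$, it follows that $s\geq1$ and $j<2ns$.
\end{proof}

By Dejean's theorem, words of every length without tight repetitions exist over $2n+1$ letters. A \emph{filler} is a nonempty word of this kind over a set of $2n+1$ names reserved for it alone.

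We define words of names $V_0,\ldots,V_q$, together with patches at their inner junctions. Let $V_0$ be empty. For $1\leq i\leq q$, choose $(j_i,t_i)\in\mathcal{D}$ with $t_i>2n|V_{i-1}|$, and put
\[
U_i=G_iV_{i-1},\qquad V_i=U_iF_iU_i.
\]
Here $G_i$ and $F_i$ are new fillers, with lengths chosen so that $|U_i|=t_i$ and $|U_iF_i|=j_i$. Both copies of $V_{i-1}$ keep the patches at their inner junctions. We install $\xx_i$ at the junction just before $F_i$, and $\xx_0$ at the junction just after $F_i$. The other inner junctions are bare.

Let $V'$ be the result of the mirror-image construction for the left end, with new fillers. Let $H$ be one more filler, of any length, and take
\[
a_1\cdots a_M=V'HV_q,
\]
with the junctions inside and at both ends of $H$ bare. We have used at most $(4n^2+1)(2n+1)\leq n^4$ names.

\begin{lemma}\label{Tight}
Every tight repetition in $V'HV_q$ lies in $V'$ or in $V_q$. Every tight repetition in $V_q$ has period $j_i$ for some $i$, and its second occurrence lies in the second $U_i$ of one of the copies of $V_i$ produced by the recursion.
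\end{lemma}

\begin{proof}
The words $V'$, $H$, and $V_q$ use disjoint sets of names, which gives the first statement. We prove the second for $V_0,\ldots,V_q$ by induction.

A repetition in $U_i$ lies in $G_i$ or in $V_{i-1}$, since these words have no name in common. In both cases its excess is at most $t_i/(2n)$, and it can be tight only in the second case.

Likewise, a factor of $V_i$ that crosses an end of $F_i$ occurs only once in $V_i$. So a tight repetition in $V_i$ either lies in a copy of $V_{i-1}$, or has one occurrence in each copy of $U_i$. In the latter case its period exceeds $|F_i|\geq t_i$. If the two occurrences were at different places in their copies of $U_i$, then the factor would be repeated within $U_i$. Its length would be at most $t_i/(2n)$, and the repetition would not be tight. So the period is $j_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\ref{mainB}]
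Since $H$ can be arbitrarily long, it suffices to show that $W$ is extremal $\beta$-free.

First suppose that $W$ has a forbidden repetition. By Lemmas~\ref{Lift} and~\ref{Tight} and by symmetry, we may assume that its period is $p=j_iQ$, and that its second occurrence contains a slot in the second $U_i$ of a copy of $V_i$. Let this copy end at junction $v$.

Junction $v-t_i$ carries $\xx_0$. Junction $v-t_i-j_i$ is bare, because it follows $G_{i+1}$ or $H$. So the letter in position $(v-t_i)Q+E+\delta$ differs from the letter $p$ places earlier.

Junction $v-j_i$ carries $\xx_i$. Either $v=M$, in which case $W$ ends at $vQ+E$, or junction $v$ carries $\xx_{i'}$ for some $i'>i$. In the latter case, since $\yy_i\neq\yy_{i'}$, some letter in the interval $vQ+(E-K,E+1]$ differs from the letter $p$ places earlier.

In both cases, the second occurrence is confined to the interval
\[
\bigl((v-t_i)Q+E+\delta,\ vQ+E\bigr].
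\]
By~\eqref{Tuning}, this interval has length $\ell(p)$. So $P(e)<p$, a contradiction. Thus $W$ is $\beta$-free.

Now insert a letter into $W$. If there are at least $K$ letters on each side of the insertion, then by Lemma~\ref{Lift} the same letter occurs within distance $K$. This is a forbidden repetition.

Otherwise, we may assume by symmetry that fewer than $K$ letters follow the insertion. Near its right end, $W$ agrees with the translate of $\bb(-\infty,E]$ by $MQ$. So either the last $3n$ letters of the extension contain a forbidden repetition, or the extension ends like $\yy_i$ for some $i$. In the second case, consider the suffix $V_i$ of $V_q$, and put $p=j_iQ$. The two copies of $U_i$ have the same names and the same inner patches. The patch $\xx_0$ agrees with $\bb$ after position $E+\delta$, and the patch $\xx_i$ at junction $M-j_i$ agrees with $\yy_i$ up to position $E+1$. Therefore the factor of the extension in positions
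\[
\bigl((M-t_i)Q+E+\delta,\ MQ+E+1\bigr]
\]
also occurs $p$ places earlier. Its length is $\ell(p)+1$, so this repetition is forbidden. Hence $W$ is extremal.
\end{proof}

\section{Conclusion}

We have solved Problem~\ref{MainProblem} for all sufficiently large alphabets. The constant $n_0$ is effective, but we have not computed it, and the value given by our proofs is very large. Some lower bound on $n$ is necessary: the results of~\cite{MRS} and~\cite{GKN} show that Theorem~\ref{main}\ref{mainA} fails for $n=2$ and $n=3$. The situation resembles that of Dejean's conjecture after Carpi~\cite{Carpi} had proved it for large alphabets.

\begin{problem}
Find the least $n_0$ for which Theorem~\ref{main} holds, and determine $B_n$ for $n<n_0$.
\end{problem}

This includes the conjecture of Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN} that four letters admit no extremal square-free word, which our method does not reach.

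Our words are also extremely long. For $\beta=\beta_n$, a word has on the order of $n^2$ open pairs near each end. By Lemma~\ref{Sparse}, only $O(1)$ of these can share a scale $t$ with $2^t\geq K$, and $O(K)$ have smaller scales. So every extremal $\beta_n$-free word over $\Sigma_n$ has length at least $2^{cn^2}$, for an absolute constant $c>0$ and all large $n$.

\begin{problem}
Is the length of a shortest extremal $\beta_n$-free word over $\Sigma_n$ equal to $2^{\Theta(n^2)}$?
\end{problem}

\end{document}
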